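\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathrm{m}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\hPer}{\widehat{\mathcal{P}}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Every real period is an areal Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of Pritsker's areal Mahler measure. The areal Mahler measures of nonzero polynomials with integer coefficients, in any number of variables, are exactly the real periods of Kontsevich and Zagier divided by powers of $\pi$. In particular, they form a ring, and they include the values at all positive integers of the $L$-function of every elliptic curve over $\Q$.
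\end{abstract}

\maketitle

\section{Introduction}

For $P\in\C(x_1,\dots,x_n)^\times$, the (logarithmic) Mahler measure is the mean value of $\log|P|$ on the unit torus $\TT^n$,
\[
\m(P):=\frac{1}{(2\pi i)^n}\int_{\TT^n}\log|P(x_1,\dots,x_n)|\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n}.
\]
A basic problem is to decide which numbers arise in this way from polynomials with integer coefficients. Boyd \cite{B1} suggested that they form a closed set, which would settle Lehmer's problem. Several special values of $L$-functions are known to be among them. For instance, Smyth \cite{S1} and Rogers and Zudilin \cite{RZ} proved, respectively, that
\begin{equation}\label{eq:classical}
\m(1+x+y)=L'(\chi_{-3},-1),\qquad \m\left(x+\frac1x+y+\frac1y+1\right)=L'(E_{15},0),
\end{equation}
where $\chi_{-3}$ is the character of conductor $3$ and $E_{15}$ is an elliptic curve of conductor $15$. The works of Deninger \cite{Deninger}, Boyd \cite{Bo98}, and Rodriguez Villegas \cite{RV} account for such identities by means of regulators.

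This article concerns the (logarithmic) areal Mahler measure of Pritsker \cite{Pritsker}, in which the torus is replaced by the closed unit polydisk $\D^n$:
\[
\m_\D(P):=\frac{1}{\pi^n}\int_{\D^n}\log|P(x_1,\dots,x_n)|\,dA(x_1)\dots dA(x_n).
\]
Pritsker evaluated it in one variable and showed that it takes arbitrarily small positive values on $\Z[x]$. Lal\'in and Roy \cite{LR} found that $L$-values appear in several variables, as in
\begin{equation}\label{eq:LR}
\m_\D(1+x+y)=L'(\chi_{-3},-1)+\frac16-\frac{11\sqrt3}{16\pi}.
\end{equation}
They observed that their formulas mix terms of different weights, and they raised the questions of a connection with regulators and with $L$-functions of elliptic curves. Further families were evaluated by Lal\'in, Nair, Ringeling, and Roy \cite{LNRR}, who related them to classical Mahler measures and volumes of Deninger cycles, and by Tang and Zhang \cite{TZ}, who obtained cyclotomic multiple polylogarithms.

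We determine all the values of $\m_\D$. Following Kontsevich and Zagier \cite{KZ}, a \emph{real period} is the value of an absolutely convergent integral of a rational function with rational coefficients over a subset of $\R^n$ defined by polynomial inequalities with rational coefficients. The real periods form a ring $\Per$, and we write $\hPer=\Per[1/\pi]$. Our main result is the following.

\begin{thm}\label{thm:main}
We have
\[
\{\m_\D(P)\,:\, n\geq1,\ P\in\Z[x_1,\dots,x_n],\ P\neq0\}=\hPer .
\]
\end{thm}

The inclusion of the left-hand side in $\hPer$ is elementary, and the content of the theorem is the converse. No rational multiple and no correction term is involved. Thus the set of areal Mahler measures, which is visibly closed under addition, is also closed under subtraction, multiplication, and division by nonzero integers.

\begin{cor}\label{cor:L}
Each of the following numbers is equal to $\m_\D(P)$ for some polynomial $P$ with integer coefficients:
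\begin{enumerate}
\item any real algebraic number, and $\pi^k$ for any $k\in\Z$;
\item $\zeta(k)$ and $L(\chi,k)$, for any real Dirichlet character $\chi$ and any integer $k\geq2$;
\item $L'(E,0)$ and $L(E,k)$, for any elliptic curve $E/\Q$ and any integer $k\geq1$;
\item the classical Mahler measure of any nonzero rational function over $\Q$.
\end{enumerate}
\end{cor}

The closest result that we know for the classical measure is due to Guo and Tao \cite{GT}, who proved the weak form of Chinburg's conjecture. For odd quadratic $\chi$, they realize a rational multiple of $L'(\chi,1-2k)$ as the Mahler measure of a rational function over $\Q$, and of a polynomial over $\Q$ when $k=1$.

The polynomials that we construct for Theorem \ref{thm:main} are in general reducible. If rational coefficients are allowed, a single irreducible factor of a very simple shape is enough.

\begin{thm}\label{thm:rational}
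For a real number $\alpha$, the following conditions are equivalent:
\begin{enumerate}
\item $\alpha\in\hPer$ and $\alpha\geq0$;
\item $\alpha=\m_\D(P)$ for a polynomial $P$ with rational coefficients and constant term $1$;
\item $\alpha=\m_\D(B-zA)$ for some nonzero coprime $A,B\in\Q[x_1,\dots,x_n]$ with $B(0)=1$.
\end{enumerate}
\end{thm}

The polynomial in (3) is irreducible over $\C$. After multiplying it by a rational constant, we see that every element of $\hPer$ is the areal Mahler measure of an absolutely irreducible polynomial over $\Q$.

Both theorems rest on a statement about the areal zeta Mahler measure of \cite{LR},
\[
Z_\D(s,\phi):=\frac{1}{\pi^n}\int_{\D^n}|\phi(x_1,\dots,x_n)|^s\,dA(x_1)\dots dA(x_n),
\]
whose value at $s=2$ is the square of the Bergman norm of $\phi$.

\begin{thm}\label{thm:zeta}
Let $\beta\in\hPer$ be positive. There are $n\geq1$ and $\phi\in\Q(x_1,\dots,x_n)$, with denominator not vanishing on $\D^n$, such that
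\[
Z_\D(2,\phi)=\beta,\qquad \phi(0)=0,\qquad \max_{\D^n}|\phi|\leq8\sqrt\beta .
\]
\end{thm}

The same mechanism produces short explicit formulas. We record one for Boyd's family of elliptic curves.

\begin{thm}\label{thm:elliptic}
For real $k\geq5$, let $P_k=3z(4+3xz)(k-4x)-16$. Then
\[
\m_\D(P_k)=\log(12k)+\frac49\log k-\frac12-\frac49\,\m\left(x+\frac1x+y+\frac1y+k\right).
\]
In particular,
\[
\m_\D(P_5)=\log60+\frac49\log5-\frac12-\frac83L'(E_{15},0).
\]
\end{thm}

The proof of Theorem \ref{thm:main} starts from Ayoub's description \cite{Ayoub} of periods as integrals of algebraic functions over cubes. We combine it with the expression of algebraic functions as diagonals, in the manner of Furstenberg \cite{Furstenberg} and of Denef and Lipshitz \cite{DL}, to write any period as a Bergman inner product of two rational functions. Polarization turns this into a difference of two squared norms, which would only lead to a quotient of two polynomials. The main point is to remove the negative sign. We do so with a sum-of-squares identity of the kind introduced by Agler \cite{Agler}, together with the observation that the weights $1-|x_i|^2$ occurring in it are absorbed by one extra variable. Finally, clearing denominators adds a term $\log N$, and we cancel it with an integer polynomial whose areal Mahler measure is $-\log N$.

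Section \ref{sec:basic} relates $\m_\D$ to the Bergman norm and treats rational numbers and logarithms. Section \ref{sec:periods} collects the facts that we need about periods. Theorems \ref{thm:zeta}, \ref{thm:rational}, and \ref{thm:main} are proven in Section \ref{sec:main}, and Theorem \ref{thm:elliptic} in Section \ref{sec:elliptic}.

\section{A basic formula}\label{sec:basic}

Let $d\lambda=\pi^{-n}dA(x_1)\dots dA(x_n)$, a probability measure on $\D^n$. Suppose that $\phi=\sum\phi_\nu x^\nu$ and $\psi=\sum\psi_\nu x^\nu$ are holomorphic in a neighborhood of $\D^n$, where $\nu$ runs over $\Z_{\geq0}^n$. Polar coordinates give
\begin{equation}\label{eq:inner}
\langle\phi,\psi\rangle:=\int_{\D^n}\phi\,\overline{\psi}\,d\lambda=\sum_\nu\frac{\phi_\nu\overline{\psi_\nu}}{(\nu_1+1)\cdots(\nu_n+1)}.
\end{equation}
We write $\|\phi\|^2=\langle\phi,\phi\rangle=Z_\D(2,\phi)$. Neither this inner product nor $\m_\D$ changes when unused variables are added.

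\begin{prop}\label{prop:basic}
Let $P$ be a polynomial in $x_1,\dots,x_n,z$. Suppose that $P=(z-g(x))\,U(x,z)$, where $g$ is holomorphic near $\D^n$ with $|g|\leq1$ on $\D^n$, and $U$ is holomorphic and without zeros near $\D^{n+1}$. Then
\[
\m_\D(P)=\log|U(0)|+\frac{\|g\|^2-1}{2}.
\]
\end{prop}

\begin{proof}
The function $\log|U|$ is harmonic in each variable, so its mean value is $\log|U(0)|$. By \cite[Theorem 1.1]{Pritsker}, we have $\m_\D(z-a)=(|a|^2-1)/2$ for $|a|\leq1$. We take $a=g(x)$ and integrate over $x\in\D^n$.
\end{proof}

For example, $\m_\D(z)=-\frac12$, and
\begin{align}
\m_\D(z-x^a)&=\frac{1}{2(a+1)}-\frac12 \qquad (a\geq1),\label{eq:monomial}\\
\m_\D\big((2-x_1\cdots x_n)z-1\big)&=\log2-\frac12+\frac12\Li_n\left(\frac14\right).\label{eq:polylog}
\end{align}
Our first application is the special case of Theorem \ref{thm:main} that is needed to clear denominators.

\begin{prop}\label{prop:log}
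For every $r\in\Q$ and every integer $N\geq1$, there is a nonzero $R\in\Z[x,y,z]$ such that $\m_\D(R)=r-\log N$.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of areal Mahler measures of nonzero elements of $\Z[x,y,z]$. It is an additive monoid. For integers $q\geq2$ and $j\geq0$, set
\[
\ell_q=\log\frac{q^2}{q^2-1},\qquad R^+_{q,j}=(q-x)z-x^j,\qquad R^-_{q,j}=(q-xy)z-x^jy^{j+1}.
\]
By \eqref{eq:inner}, we have the following congruences modulo $\Q$:
\begin{align*}
\left\|\frac{x^j}{q-x}\right\|^2&=\sum_{i\geq0}\frac{q^{-2i-2}}{i+j+1}\equiv q^{2j}\ell_q,\\
\left\|\frac{x^jy^{j+1}}{q-xy}\right\|^2&=\sum_{i\geq0}q^{-2i-2}\left(\frac{1}{i+j+1}-\frac1{i+j+2}\right)\equiv -q^{2j}(q^2-1)\ell_q.
\end{align*}
Both functions have modulus at most $1$ on the polydisk. Proposition \ref{prop:basic} therefore gives $\m_\D(R^\pm_{q,j})\geq\log2-\frac12>0$, as well as
\begin{equation}\label{eq:gadgets}
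\m_\D(R^+_{q,j})\equiv\log q+\frac{q^{2j}}2\ell_q,\qquad
\m_\D(R^-_{q,j})\equiv\log q-\frac{q^{2j}(q^2-1)}2\ell_q .
\end{equation}

Let $\mathcal M_0\subset\mathcal M$ be the monoid generated by the numbers $\m_\D(R^\pm_{q,j})$ and $\log q$. Its elements are nonnegative. Let $\mathcal C$ be the set of real numbers having a positive integer multiple in $\mathcal M_0+\Q$. This set is closed under addition and under multiplication by positive rationals. Taking $j$ large in \eqref{eq:gadgets} and forming convex combinations, we find that
\[
\log q+t\ell_q\in\mathcal C\qquad\text{for all } t\in\Q .
\]
Since $\log6=5\ell_2+3\ell_3$, we obtain
\[
-\log6=(\log2-10\ell_2)+(\log3-6\ell_3)\in\mathcal C .
\]
Adding $\log 3$ or $\log 2$ shows that $-\log2$ and $-\log3$ lie in $\mathcal C$. The identity
\[
-\log(q+1)=(\log q+\ell_q)+3(-\log q)+\log(q-1)
\]
then shows by induction that $-\log N\in\mathcal C$ for all $N\geq1$. Hence there are an integer $k\geq1$ and $r_N\in\Q$ with $r_N-k\log N\in\mathcal M_0$. Adding $(k-1)\log N$, we get
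\begin{equation}\label{eq:rN}
r_N-\log N\in\mathcal M_0 .
\end{equation}

It remains to show that $\Q\subset\mathcal M$. By \eqref{eq:rN}, the rational number $r_2$ satisfies $r_2\geq\log2>0$ and $r_2=(r_2-\log2)+\log2\in\mathcal M$. We also have $-\frac12\in\mathcal M$. A submonoid of $\Q$ containing elements of both signs is a group, because any two rationals of opposite signs satisfy a linear relation with positive integer coefficients. Thus $\mathcal M\cap\Q$ is a group. By \eqref{eq:monomial} it contains $\frac1{2(a+1)}$ for all $a\geq 1$, so it is equal to $\Q$.
\end{proof}

\section{Some preliminary results on periods and algebraic functions}\label{sec:periods}

We begin with the elementary half of Theorems \ref{thm:main} and \ref{thm:rational}.

\begin{lem}\label{lem:easy}
If $P\in\Q[x_1,\dots,x_n]$ is nonzero, then $\m_\D(P)\in\hPer$.
\end{lem}

\begin{proof}
The function $|P|^2$ is a polynomial with rational coefficients in the real and imaginary parts of the $x_i$, and
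\[
2\pi^n\m_\D(P)=\int_{\substack{x\in\D^n\\ 1<t<|P(x)|^2}}\frac{dt\,dA(x_1)\dots dA(x_n)}{t}-\int_{\substack{x\in\D^n\\ |P(x)|^2<t<1}}\frac{dt\,dA(x_1)\dots dA(x_n)}{t}.
\]
Both integrals converge because $\log|P|$ is locally integrable.
\end{proof}

For the other half, we use the cohomological description of periods.

\begin{thm}\label{thm:HMS}\cite[Theorem 12.2.1]{HMS}
Every period is of the form $\int_\gamma\omega$, where $X$ is a smooth variety of some dimension $d$ over $\Q$, $Y\subset X$ is a divisor with normal crossings, $\omega\in\Omega^d(X)$, and $\gamma\in H_d(X(\C),Y(\C);\Q)$.
\end{thm}

The next statement is a form of Ayoub's presentation of periods \cite{Ayoub}. We include a proof of the version that we need.

\begin{prop}\label{prop:cube}
Let $\alpha\in\Per$. There are $d\geq1$ and a real-valued analytic function $f$ on a neighborhood of $[0,1]^d$, algebraic over $\Q(t_1,\dots,t_d)$, such that
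\[
\alpha=\int_{[0,1]^d}f(t)\,dt .
\]
\end{prop}

\begin{proof}
Write $\alpha=\int_\gamma\omega$ as in Theorem \ref{thm:HMS}. If $d=0$, then $\alpha$ is algebraic and we take a constant function on $[0,1]$. Assume that $d\geq1$.

By a Nash map we mean a real analytic map that is semialgebraic over $\overline\Q\cap\R$. Such maps are stable under composition, differentiation, and local inversion. A singular simplex in $X(\C)$ is called Nash if it extends to a Nash map on a neighborhood of the standard simplex in its affine span. Let $W$ be either $X(\C)$ or $Y(\C)$. We claim that, for every open $V\subset X(\C)$, the Nash simplices with image in $V\cap W$ compute the singular homology of $V\cap W$.

We can cover $X(\C)$ by charts whose holomorphic coordinates are algebraic over $\overline\Q$, and in which $Y$ is a union of coordinate hyperplanes. Suppose first that $V$ is a box, that is, a product of open rectangles of $\C$ inside such a chart. Choose $p\in V$ with coordinates in $\Q(i)$, taking $p_j=0$ whenever the $j$th rectangle contains $0$. Then $V\cap W$ is empty or star-shaped about $p$. The prism operator of the linear contraction to $p$ preserves Nash chains, so the claim holds for boxes.

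Barycentric subdivision and its chain homotopy are given by affine maps with rational coefficients. Hence they preserve Nash chains, and the Mayer--Vietoris sequence holds for these chains. Two boxes in the same chart meet in a box or not at all. By the five lemma and passage to direct limits, the claim follows successively for finite unions of boxes in one chart, for all open subsets of a chart, for finite unions of such subsets, and for all $V$.

By the five lemma again, $\gamma$ is represented by a rational combination of Nash $d$-simplices $\sigma$ with total boundary in $Y(\C)$. For each of them, $\sigma^*\omega$ is the volume form times a function that is analytic near the simplex and algebraic over $\Q(t)$. We identify the simplex with $\{1\geq t_1\geq\dots\geq t_d\geq0\}$ and pull back to the cube by $t\mapsto(t_1,t_1t_2,\dots,t_1\cdots t_d)$. Adding the integrands with their coefficients and taking the real part gives $f$.
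\end{proof}

The branch $f$ may meet other branches of its minimal polynomial. The following lemma, whose argument goes back to Artin and Mazur \cite{AM}, expresses it locally through a simple root of another equation.

\begin{lem}\label{lem:etale}
Let $f$ be as in Proposition \ref{prop:cube} and let $t_0\in[0,1]^d$. There are $F,a,b\in\Q[t_1,\dots,t_d,y]$ and a real-valued analytic function $y(t)$ near $t_0$ such that
\[
F(t,y(t))=0,\qquad f(t)=\frac{a(t,y(t))}{b(t,y(t))},
\]
and neither $F_y=\partial F/\partial y$ nor $b$ vanishes at $(t_0,y(t_0))$.
\end{lem}

\begin{proof}
Let $S$ be the normalization of $\mathbb A^d_\Q$ in the field $\Q(t,f)$. The elements of this field are meromorphic germs at $t_0$ that are real for real $t$. The regular functions on $S$ are integral over $\Q[t]$, so these germs are holomorphic. They define a holomorphic section $s$ of $S(\C)\to\C^d$ near $t_0$.

Since $S_\C$ is normal of pure dimension $d$, its analytic germ at $s(t_0)$ is irreducible, and therefore coincides with the image of $s$. It follows that $S\to\mathbb A^d_\Q$ is \'etale at $s(t_0)$. The rational function $f$ on $S$ is holomorphic at this point, and hence regular there. By the local structure theorem for \'etale morphisms \cite[18.4.6]{EGA}, the point has a Zariski neighborhood in $S$ that is isomorphic over $\mathbb A^d_\Q$ to an open subset of $\{F=0,\ F_y\neq0\}$ for some $F\in\Q[t,y]$. In the local ring at the point we can write $f=a/b$ with $b$ a unit, and we take $y(t)=y(s(t))$.
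\end{proof}

\section{Realizations of periods as areal Mahler measures}\label{sec:main}

We say that a polynomial with real coefficients is \emph{dominant} if the absolute value of its constant term is strictly larger than the sum of the absolute values of its other coefficients. A dominant polynomial has no zeros on the closed polydisk. Let $\A_n$ be the ring generated by $\Q[x_1,\dots,x_n]$ and the inverses of its dominant elements. The elements of $\A_n$ are holomorphic near $\D^n$, and their Taylor coefficients are rational and absolutely summable. In particular, their inner products are real.

\subsection{Periods as Bergman inner products}

\begin{prop}\label{prop:pairing}
For every $\alpha\in\hPer$ there are $n\geq1$ and $\Phi,K\in\A_n$ such that $\alpha=\langle\Phi,K\rangle$.
\end{prop}

\begin{proof}
If $\Phi,K$ and $\Phi',K'$ depend on disjoint sets of variables, then
\[
\langle\Phi\Phi',KK'\rangle=\langle\Phi,K\rangle\langle\Phi',K'\rangle .
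\]
It therefore suffices to treat $1/\pi$ and the elements of $\Per$.

For $1/\pi$ we use Ramanujan's series \cite{Ramanujan} (see \cite[Chapter 5]{BB} for a proof),
\[
\frac1\pi=\frac14\sum_{j\geq0}(6j+1)\binom{2j}{j}^3\frac1{256^j}.
\]
Let $\tau=(5/2)^6/256=15625/16384<1$, and set
\[
\Phi=\prod_{i=1}^3\frac1{1-\frac25(x_{2i-1}+x_{2i})},\qquad
K=\frac14\sum_{j\geq0}(6j+1)(j+1)^6(\tau x_1\cdots x_6)^j .
\]
The series $K$ is a rational function whose denominator is a power of $1-\tau x_1\cdots x_6$, so $\Phi,K\in\A_6$. The coefficient of $(x_1\cdots x_6)^j$ in $\Phi$ is $\binom{2j}{j}^3(2/5)^{6j}$, and \eqref{eq:inner} gives $\langle\Phi,K\rangle=1/\pi$.

Now let $\alpha=\int_{[0,1]^d}f(t)\,dt$ be as in Proposition \ref{prop:cube}. We work with the variables $x=(x_1,\dots,x_d)$, $u$, $v$, and we take
\[
K=\frac{1+uv/2}{(1-uv/2)^3}\prod_{i=1}^d\frac1{2-x_i}
=\sum_{j\geq0}(j+1)^2\left(\frac{uv}2\right)^j\prod_{i=1}^d\frac1{2-x_i}\in\A_{d+2}.
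\]
For every $\Phi\in\A_{d+2}$ we have
\begin{equation}\label{eq:kernel}
\langle\Phi,K\rangle=\int_{[0,1/2]^d}\left(\frac1{2\pi i}\int_{|u|=1}\Phi\left(x,u,\frac1{2u}\right)\frac{du}u\right)dx .
\end{equation}
Indeed, by absolute convergence it is enough to consider $\Phi=x^\nu u^jv^{j'}$. Both sides then vanish if $j\neq j'$, and both are equal to $2^{-j}\prod_i\frac{2^{-\nu_i-1}}{\nu_i+1}$ if $j=j'$.

Fix $t_0\in[0,1]^d$ and take $F,a,b,y(t)$ from Lemma \ref{lem:etale}. Given parameters $c\in\R^d$, $\delta,\eta\in\R$, and $\rho>0$, put $t=c+\delta x$ and expand
\[
F(t,\eta+\rho u)=\sum_{j\geq0}F_j(x)\rho^ju^j .
\]
Consider the polynomials
\[
G(x,u,v)=\frac{2}{\rho}F_0(x)v+\sum_{j\geq1}F_j(x)\rho^{j-1}u^{j-1},\qquad H(x,u)=b(t,\eta+\rho u).
\]
The first one is chosen so that
\begin{equation}\label{eq:G}
G\left(x,u,\frac1{2u}\right)=\frac{F(t,\eta+\rho u)}{\rho u}.
\end{equation}

When $(c,\delta,\eta)=(t_0,0,y(t_0))$, the $F_j$ are constants, with $F_0=0$ and $F_1\neq0$, and the constant term of $H$ is nonzero. We can therefore fix a small rational $\rho$ for which $G$ and $H$ are dominant at these values of the parameters. Dominance is an open condition, and the coefficients of $G$ and $H$ depend continuously on $(c,\delta,\eta)$. Hence we can fix a rational $\eta$ close to $y(t_0)$, an open neighborhood $V$ of $t_0$, and $\delta_0>0$ with the following properties. For all $c\in V$ and $0<\delta<\delta_0$, the polynomials $G$ and $H$ are dominant. Moreover, for $x\in[0,1/2]^d$, the identities of Lemma \ref{lem:etale} hold at $t=c+\delta x$, and $|y(t)-\eta|<\rho$.

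For rational $c$ and $\delta$ in this range, define
\[
\Phi_{c}=\frac{a(t,\eta+\rho u)\,F_y(t,\eta+\rho u)}{G(x,u,v)\,H(x,u)}\in\A_{d+2}.
\]
Let $x\in[0,1/2]^d$. As $u$ runs over the unit circle, the left-hand side of \eqref{eq:G} stays in a disk that does not contain $0$, because $G$ is dominant. By the argument principle, $F(t,\cdot)$ has exactly one zero in $|y-\eta|\leq\rho$, counted with multiplicity. This zero must be $y(t)$. Since $H$ is dominant, $b(t,\cdot)$ has no zeros in that disk. The residue theorem gives
\[
\frac1{2\pi i}\int_{|u|=1}\Phi_c\left(x,u,\frac1{2u}\right)\frac{du}u
=\frac1{2\pi i}\int_{|y-\eta|=\rho}\frac{a(t,y)}{b(t,y)}\frac{F_y(t,y)}{F(t,y)}\,dy=f(t).
\]
Combining this with \eqref{eq:kernel}, we obtain
\begin{equation}\label{eq:smallcube}
\int_{c+[0,\delta/2]^d}f(t)\,dt=\delta^d\langle\Phi_c,K\rangle .
\end{equation}

Finitely many of the neighborhoods $V$ cover $[0,1]^d$. Choose an integer $N$ such that $\delta=2/N$ is smaller than each of the corresponding numbers $\delta_0$. Then \eqref{eq:smallcube} holds, with a suitable $\Phi_c$, for every $c\in\{0,\frac1N,\dots,\frac{N-1}N\}^d$. Summing over these points gives $\alpha=\langle\delta^d\sum_c\Phi_c,K\rangle$.
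\end{proof}

\subsection{The areal zeta Mahler measure at $s=2$}

We now pass from inner products to norms and prove Theorem \ref{thm:zeta}. This requires two lemmas.

Let $\mathcal Q_n$ be the set of functions on $\D^n$ that are finite sums of terms of the form
\[
|\psi|^2\qquad\text{or}\qquad(1-|x_i|^2)|\psi|^2,\qquad\text{with }\psi\in\A_n,\ 1\leq i\leq n .
\]
It is closed under addition and under multiplication by $|\psi|^2$ for $\psi\in\A_n$. Every nonnegative rational number is a sum of four rational squares, so $\mathcal Q_n$ is also closed under multiplication by such numbers.

The first lemma provides a finite Agler decomposition. Over $\C$, such decompositions are obtained by Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov, and Woerdeman \cite{GKVW} from Putinar's Hermitian Positivstellensatz. We need rational coefficients but no control on the constant, and for this a direct argument suffices.

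\begin{lem}\label{lem:agler}
For every $\phi\in\A_n$ there is a positive rational number $C$ such that $C-|\phi|^2\in\mathcal Q_n$.
\end{lem}

\begin{proof}
The assertion holds for rational constants and for the $x_i$. If it holds for $\phi$ and $\phi'$, with constants $C$ and $C'$, then it holds for their product and their sum, since
\begin{align*}
CC'-|\phi\phi'|^2&=C'(C-|\phi|^2)+|\phi|^2(C'-|\phi'|^2),\\
2C+2C'-|\phi+\phi'|^2&=2(C-|\phi|^2)+2(C'-|\phi'|^2)+|\phi-\phi'|^2 .
\end{align*}
The first identity also shows that $1-|\mu|^2\in\mathcal Q_n$ whenever $\mu=\pm x^\nu$. Consequently,
\begin{equation}\label{eq:realpart}
2\re(1-\mu)=|1-\mu|^2+(1-|\mu|^2)\in\mathcal Q_n .
\end{equation}

It remains to treat $\phi=1/A$ with $A$ dominant. After scaling, we can write $A=1-\sum_jc_j\mu_j$, where each $\mu_j$ is a monomial up to sign, the $c_j$ are positive rationals, and $\varepsilon=1-\sum_jc_j>0$. Then $A=\varepsilon+E$ with $E=\sum_jc_j(1-\mu_j)$, and \eqref{eq:realpart} gives
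\[
|A|^2-\varepsilon^2=|E|^2+2\varepsilon\re E\in\mathcal Q_n .
\]
Multiplying by $|\varepsilon A|^{-2}$, we conclude that $\varepsilon^{-2}-|1/A|^2\in\mathcal Q_n$.
\end{proof}

The second lemma is particular to the area measure. It turns the weighted terms into ordinary norms.

\begin{lem}\label{lem:weight}
Let $\psi\in\A_n$ and $1\leq i\leq n$, and put
\[
\widetilde\psi(x,w)=w\,\psi(x_1,\dots,x_{i-1},wx_i,x_{i+1},\dots,x_n).
\]
Then $\widetilde\psi\in\A_{n+1}$ and
\[
\int_{\D^n}(1-|x_i|^2)|\psi|^2\,d\lambda=\|\widetilde\psi\|^2 .
\]
\end{lem}

\begin{proof}
The substitution $x_i\mapsto wx_i$ preserves dominance, so $\widetilde\psi\in\A_{n+1}$. If $\psi=\sum\psi_\nu x^\nu$, then $\widetilde\psi=\sum\psi_\nu x^\nu w^{\nu_i+1}$. The integral is equal to $\|\psi\|^2-\|x_i\psi\|^2$, and the result follows from \eqref{eq:inner} and the identity
\[
\frac1{\nu_i+1}-\frac1{\nu_i+2}=\frac1{(\nu_i+1)(\nu_i+2)}.\qedhere
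\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeta}]
By Proposition \ref{prop:pairing}, there are $\Phi,K\in\A_n$ with
\[
\beta=\langle\Phi,K\rangle=\left\|\frac{\Phi+K}2\right\|^2-\left\|\frac{\Phi-K}2\right\|^2 .
\]
We apply Lemma \ref{lem:agler} to $(\Phi-K)/2$ and integrate the resulting identity over $\D^n$, using Lemma \ref{lem:weight} for the weighted terms. This gives
\begin{equation}\label{eq:sumofnorms}
\beta=-C+\sum_{j=1}^J\|\psi_j\|^2,\qquad C\in\Q,\quad\psi_j\in\A_{n+1}.
\end{equation}
Let $s$ be one more variable. The monomials $js^{j^2-1}$ with $j\geq1$ are orthonormal by \eqref{eq:inner}. Hence
\[
\beta=-C+\|\psi\|^2,\qquad\text{where}\quad\psi=\sum_{j=1}^Jjs^{j^2-1}\psi_j\in\A_{n+2}.
\]

Let $\psi^*\in\A_{n+2}$ be obtained from $\psi$ by deleting its Taylor terms of total degree at most $M$. We take $M\geq24$ so large that $|\psi^*|\leq\frac12\sqrt\beta$ on $\D^{n+2}$. By \eqref{eq:inner}, the deletion changes the squared norm by a rational number. Therefore $r=\beta-\|\psi^*\|^2$ is rational, and $0<r\leq\beta$. Write $r=q_2^2+q_3^2+q_4^2+q_5^2$ with $q_j\in\Q$, and set
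\[
p=\sum_{j=2}^5q_j\,js^{j^2-1},\qquad\phi=p+\psi^* .
\]
The polynomial $p$ has degree at most $24$, so it is orthogonal to $\psi^*$. It follows that $\|\phi\|^2=r+\|\psi^*\|^2=\beta$. Clearly $\phi(0)=0$. Finally, the Cauchy--Schwarz inequality gives $|p|\leq\sqrt{54r}$ on the polydisk, and $\sqrt{54}+\frac12<8$.
\end{proof}

\subsection{The areal Mahler measure of polynomials over $\Q$}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
It is clear that (3) implies (2). Condition (2) implies (1) by Lemma \ref{lem:easy} and the inequality $\m_\D(P)\geq\log|P(0)|$, which holds because $\log|P|$ is plurisubharmonic.

Assume (1). If $\alpha=0$, we take $A=B=1$. Suppose that $\alpha>0$. The function
\[
\theta(c)=\frac{c^2-1}2-\log c
\]
is a continuous decreasing bijection from $(0,1)$ to $(0,\infty)$. Let $c_0$ satisfy $\theta(c_0)=\alpha$. We choose a rational $c\in(c_0,1)$ so close to $c_0$ that the positive number $\beta=2(\alpha-\theta(c))$ satisfies $c+8\sqrt\beta<1$. Since $\log c$ is a period, we have $\beta\in\hPer$.

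Take $\phi$ from Theorem \ref{thm:zeta} and put $g=c+\phi$. Then $|g|<1$ on the polydisk. Since $\phi(0)=0$, we also have $g(0)=c$ and $\|g\|^2=c^2+\beta$. Write $g=B/A$ in lowest terms, normalized by $B(0)=1$. Then $A$ has no zeros on the polydisk and $A(0)=1/c$. Proposition \ref{prop:basic}, applied to $B-zA=(z-g)(-A)$, yields
\[
\m_\D(B-zA)=-\log c+\frac{c^2+\beta-1}2=\theta(c)+\frac\beta2=\alpha .\qedhere
\]
\end{proof}

\subsection{The areal Mahler measure of polynomials over $\Z$}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One inclusion is Lemma \ref{lem:easy}. For the other, let $\alpha\in\hPer$, and choose an integer $N_0\geq1$ such that $\alpha+\log N_0\geq0$. By Theorem \ref{thm:rational}, there is a polynomial $P_0$ over $\Q$ with $\m_\D(P_0)=\alpha+\log N_0$. Let $N_1\geq1$ be a common denominator of its coefficients. By Proposition \ref{prop:log}, there is a polynomial $R$ over $\Z$ with $\m_\D(R)=-\log(N_0N_1)$. Then $P=N_1P_0R$ has integer coefficients and $\m_\D(P)=\alpha$.
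\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L}]
We check that the numbers listed belong to $\hPer$. This is well known for (1). If $\chi$ is a real character modulo $q$ and $k\geq2$, then
\[
L(\chi,k)=\int_{[0,1]^k}\frac{\sum_{a=1}^q\chi(a)(t_1\cdots t_k)^{a-1}}{1-(t_1\cdots t_k)^q}\,dt,
\]
which gives (2). Elliptic curves over $\Q$ are modular \cite{BCDT}, and the values at positive integers of the $L$-function of a newform of weight $2$ are periods up to a power of $\pi$. For noncritical values this is a theorem of Beilinson and of Deninger and Scholl; see \cite[Section 3.4]{KZ}. By the functional equation, $L'(E,0)$ is a rational multiple of $L(E,2)/\pi^2$, and (3) follows. For (4), we parametrize each circle rationally and argue as in Lemma \ref{lem:easy}.
\end{proof}

\begin{rem}\label{rem:variables}
If $\alpha=\pi^{-k}\int_{[0,1]^d}f(t)\,dt$, with $k\geq 0$ and $f$ as in Proposition \ref{prop:cube}, then $d+6k+5$ variables suffice in Theorem \ref{thm:main}. Indeed, Proposition \ref{prop:pairing} uses $d+2+6k$ variables for $\alpha$. The number $\beta$ differs from $2\alpha$ by a rational number plus the logarithm of a positive rational number, and this is a second inner product in three of the same variables. Formula \eqref{eq:sumofnorms} holds equally for a sum of two inner products. The only other variables are $w$, $s$, and $z$, since $R$ can be written in three of those already present.
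\end{rem}

\section{An evaluation involving an elliptic curve}\label{sec:elliptic}

For a specific period, it can be much more economical to apply Proposition \ref{prop:basic} directly to an algebraic function $g$.

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Let
\[
h(x)=\left(1-\frac{4x}k\right)^{-1/2}=\sum_{j\geq0}\binom{2j}j\frac{x^j}{k^j},\qquad g(x)=\frac{2(h(x)-1)}{3x}.
\]
Using $(k-4x)(h^2-1)=4x$, we obtain the factorization
\[
P_k=(z-g(x))\,U(x,z),\qquad U=(k-4x)\big(9xz+6+6h(x)\big).
\]
The Taylor coefficients of $g$ are positive, so $|g|\leq g(1)\leq\frac23(\sqrt5-1)<1$ on $\D$. On $\D$ we also have $|h|\geq\sqrt5/3$ and $|\arg h|\leq\pi/4$, whence $\re h\geq\sqrt{10}/6>\frac12$. Thus $|6+6h|>9$, and $U$ has no zeros on $\D^2$. Since $U(0)=12k$, Proposition \ref{prop:basic} and \eqref{eq:inner} give
\[
\m_\D(P_k)=\log(12k)-\frac12+\frac49\sum_{j\geq1}\binom{2j}j^2\frac{1}{2jk^{2j}}.
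\]
On the other hand, the constant term of $(x+x^{-1}+y+y^{-1})^{2j}$ is $\binom{2j}j^2$, and that of an odd power is zero. Expanding the logarithm as in \cite{RV}, we find
\[
\m\left(x+\frac1x+y+\frac1y+k\right)=\log k-\sum_{j\geq1}\binom{2j}j^2\frac1{2jk^{2j}}.
\]
This proves the first formula. Lal\'in \cite{Lalin} showed that the last Mahler measure for $k=5$ is six times its value for $k=1$. The second formula then follows from \eqref{eq:classical}.
\end{proof}

\section{Conclusion}

We have shown that the range of the areal Mahler measure on polynomials with integer coefficients is the whole ring $\hPer$. The mixture of weights in \eqref{eq:LR} is therefore an instance of a general phenomenon. In the terminology of \cite{LR}, terms of every weight occur, and \eqref{eq:polylog} already displays a term of arbitrarily large weight. Regulators may govern particular families, but a cohomological description that covers all areal Mahler measures has to cover all real periods.

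Our method gives no information on the problems of Lehmer and Boyd for the classical measure. It depends on the term $|a|^2$ in Pritsker's formula, which has no counterpart in Jensen's formula. It also leaves two questions open in the areal setting. The first is whether every nonnegative element of $\hPer$ is the areal Mahler measure of an integer polynomial with nonzero constant term, or of an irreducible one. The factor $R$ that we use to clear denominators vanishes at the origin and destroys irreducibility. The second is to find the least number of variables needed for a given period, for which Remark \ref{rem:variables} only gives an upper bound.

\end{document}
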